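\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}_h}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}_h}
\newcommand{\Q}{\mathcal{Q}_h}
\newcommand{\W}{\mathcal{W}_h}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}_h}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\Err}{\mathrm{Err}_h}

\title{A pressure-robust Nitsche cut finite element method\\ for the Oseen problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

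\begin{document}
\maketitle

\begin{abstract}
We construct a cut finite element method for the Oseen problem whose discrete velocity does not change when a gradient is added to the body force, although the Dirichlet condition is imposed weakly on a boundary that cuts the mesh arbitrarily. The velocity is a continuous piecewise polynomial of any degree $k\ge1$. The pressure is the sum of a piecewise linear function and of explicit local potentials of the momentum residual, given by regularized Poincar\'e path integrals. On Lipschitz domains in two and three dimensions we bound the energy error of the velocity and a weighted $L^2$ error of the pressure by
$C(\mu+\|\beta\|_{\infty}h+\sigma h^2)^{1/2}h^{r-1}\|u\|_{r}$ for $2\le r\le k+1$, with $C$ independent of the cut position and of all coefficients. This is the estimate of Massing, Schott and Wall with the whole pressure contribution and the factor involving $\nabla\beta$ removed. It holds for $\sigma\ge0$ and for any bounded solenoidal advection field $\beta$. We also treat $1\le r<2$, bound the condition number, and give a variant that differs from a standard stabilized method only in the load vector.
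\end{abstract}

\section{Introduction}

Computing an incompressible flow in a complicated or moving region usually starts with the construction of a mesh that follows the boundary, and this step can be more laborious than the flow computation itself. Cut finite element methods (CutFEM) avoid it. The domain is placed on a simple background mesh, boundary conditions enter through Nitsche's method, and ghost penalties \cite{Bur10} remove the influence of very small intersections; see \cite{BHLZ} for a survey. For the Oseen problem, Massing, Schott and Wall \cite{MSW} combined these tools with the continuous interior penalty (CIP) method of \cite{BFH}. They proved an error estimate of arbitrary order that is uniform in the position of the boundary and covers low and high Reynolds numbers. The analysis was extended to Navier boundary conditions in \cite{WSMW}.

Two features limit the strength of that estimate, which is recalled in \eqref{eq:old}. The bound for the velocity contains a Sobolev norm of the pressure, with a weight that is large wherever the viscosity and the flow speed are small. It also contains a factor that depends on $\nabla\beta$ and is unbounded as viscosity and reaction tend to zero.

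The first feature is a lack of \emph{pressure robustness} \cite{JLMNR}: a gradient force changes only the pressure of the continuous problem, but it changes the discrete velocity. On fitted meshes several cures are known. One may use divergence-free elements, reconstruct the test functions \cite{Lin14,LLMS}, or, following Lederer and Vock \cite{LV}, apply a commuting N\'ed\'elec interpolant to a sufficiently smooth load. For dominant convection, pressure-independent bounds of order $h^{k+1/2}$ were obtained with divergence-free elements and a stabilization of the vorticity equation in \cite{ABBGLM,BBCG}.

On unfitted meshes there is an additional obstacle. Even an exactly solenoidal test function $v_h$ gives $(\nabla p,v_h)_\Omega=(p,v_h\cdot n)_\Gamma$, and $v_h\cdot n$ does not vanish on the boundary $\Gamma$. The divergence-free cut methods for the Stokes problem in \cite{LNO,BHL,FNZ} therefore retain an influence of the pressure or of its trace. In the two-dimensional higher-order method of Neilan, Olshanskii and von Wahl \cite{NOW}, this influence is reduced by raising the degree of a boundary multiplier. For the Darcy problem, Badia et al.\ \cite{Badia26} obtain pressure-robust flux bounds under pure pressure boundary conditions. Ji and Wang \cite{JW} give a pressure-robust lowest-order method for a planar Stokes interface problem, in which the interface is unfitted and the outer boundary is fitted. We know of no earlier CutFEM that is exactly pressure-robust with an unfitted Dirichlet boundary, even for the Stokes equations.

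The present work provides such a method for the Oseen problem, for every polynomial degree and in two and three dimensions. Its error bound, Theorem~\ref{thm:main}, is that of \cite{MSW} with both features above removed, and it holds under weaker hypotheses. Neither the velocity error nor the pressure error depends on a norm of the pressure. A change of method is necessary for this: Proposition~\ref{prop:noflow} shows that the scheme of \cite{MSW} admits no pressure-free bound.

The idea is to let the momentum equation supply the fine scales of the pressure. If $\LL$ is the velocity part of the Oseen operator, then $\nabla p=f-\LL u$. On a star-shaped patch, $p$ is thus determined up to a constant by a path integral of $f-\LL u$. We build this relation into the trial space and keep only one constant per patch as a pressure unknown. The exact pressure then lies in the trial space up to a term controlled by the velocity interpolation error. No condition on the divergence or the normal trace of the test functions is needed.

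Several ingredients come from earlier work. The regularized path integral, its mapping properties and its gluing by a partition of unity are taken from Costabel and McIntosh \cite{CM}. Subtracting an approximate pressure from the load is the pressure separation of Ganesan and John \cite{GJ}, and the identity \eqref{eq:commute} plays the role of the commuting diagram in \cite{LV}. A velocity-dependent pressure component in both trial and test spaces appears in \cite{JW}, where it resolves an interface jump. We use Galerkin least-squares stabilization \cite{FF}, which on fitted meshes is known to avoid derivatives of $\beta$ \cite{BBJL}. The Nitsche terms and the facet penalties follow \cite{MSW}. What is new is the trial space, the resulting exact invariance on cut meshes, and the error bounds.

Section~\ref{sec:problem} states the problem. Section~\ref{sec:method} reviews the earlier estimate, defines the method and summarizes the results, which Section~\ref{sec:examples} illustrates by analytical examples. Section~\ref{sec:tools} collects auxiliary estimates. Stability is proved in Section~\ref{sec:stability} and the error bounds in Section~\ref{sec:apriori}. Section~\ref{sec:conclusions} concludes.

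\subsection{Basic Notation}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain with boundary $\Gamma$, outer normal $n$ and Poincar\'e constant $C_P$. We write $(\cdot,\cdot)_U$ and $\|\cdot\|_U$ for the $L^2(U)$ product and norm, $\|\cdot\|_{m,U}$ and $|\cdot|_{m,U}$ for the $H^m(U)$ norm and seminorm, and $\|\cdot\|_{m,\infty}$, $|\cdot|_{m,\infty}$ for those of $W^{m,\infty}(\Omega)$. The set $U$ is omitted if $U=\Omega$. A collection of elements as subscript denotes a broken norm. The mean of $q$ over $\Omega$ is $\bar q$, and
\[
\|q\|_{1,h}:=\|q\|+h\|\nabla q\| .
\]
The constant hidden in $a\lesssim b$ depends only on $\Omega$, the degree $k$, the shape regularity and quasi-uniformity of the mesh, the Nitsche parameter $\gamma$ and a fixed bump function $\theta$. It does not depend on $h$, the position of $\Gamma$ in the mesh, $\mu$, $\sigma$, $\beta$ or the data. Throughout, $h\le h_0$, where $h_0\le C_P$ depends only on $\Omega$.

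\section{The Oseen Problem}\label{sec:problem}
With $\eps(v)=\frac12(\nabla v+\nabla v^T)$ and $\LL v:=\sigma v+\beta\cdot\nabla v-2\mu\nabla\cdot\eps(v)$, we consider
\begin{equation}\label{eq:oseen}
\LL u+\nabla p=f,\quad \nabla\cdot u=0\quad\text{in }\Omega,\qquad u=g\quad\text{on }\Gamma .
\end{equation}
We assume that $\mu>0$ and $\sigma\ge0$ are constants, $\beta\in L^\infty(\Omega)^d$ with $\nabla\cdot\beta=0$, $f\in L^2(\Omega)^d$, and $g\in H^{1/2}(\Gamma)^d$ with $(g\cdot n,1)_\Gamma=0$. Set $\beta_\infty:=\|\beta\|_{0,\infty}$. By \cite{Anz}, $\beta$ has a normal trace in $L^\infty(\Gamma)$ with $|\beta\cdot n|\le\beta_\infty$, and
\begin{equation}\label{eq:green}
(\beta\cdot\nabla v,w)+(v,\beta\cdot\nabla w)=((\beta\cdot n)v,w)_\Gamma\qquad\forall\, v,w\in H^1(\Omega)^d .
\end{equation}
The inflow boundary is $\Gamma_{\rm in}:=\{\beta\cdot n<0\}$. By the standard theory \cite{GR}, there is a unique pair $u\in H^1(\Omega)^d$, $p\in L^2(\Omega)$ with $\nabla\cdot u=0$, $u|_\Gamma=g$, $\bar p=0$ and
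\begin{equation}\label{eq:weak}
(\sigma u+\beta\cdot\nabla u,w)+2\mu(\eps(u),\eps(w))-(p,\nabla\cdot w)=(f,w)\qquad\forall\, w\in H^1_0(\Omega)^d .
\end{equation}
If $u\in H^2(\Omega)^d$, then $\nabla p=f-\LL u$ is square integrable, so $p\in H^1(\Omega)$. For less regular solutions we use the finite quantity
\begin{equation}\label{eq:D}
\mathcal D(u):=\mu^{-1}\min_{\psi\in H^1(\Omega)}\|f-\sigma u-\beta\cdot\nabla u-\nabla\psi\| .
\end{equation}
By the Helmholtz decomposition and \eqref{eq:weak}, it equals the supremum of $(\nabla u,\nabla w)/\|w\|$ over solenoidal $w\in C_c^\infty(\Omega)^d$. Hence it depends on $u$ alone. It is the norm of the Helmholtz projection of $\Delta u$, which was used in pressure-robust estimates by Linke, Merdon and Neilan \cite{LMN}.

\section{A Pressure-Robust Cut Finite Element Method}\label{sec:method}

\subsection{Computational Meshes and Finite Element Spaces}
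Take a conforming, shape-regular, quasi-uniform mesh of closed simplices of diameter at most $h$ that covers $\overline\Omega$. The \emph{active mesh} $\T$ consists of the elements meeting $\Omega$, and $\Omega_h^*$ is the interior of their union. An active element is \emph{cut} if it meets $\Gamma$. Otherwise it is \emph{uncut} and lies in $\Omega$. Let $\F_i$ be the set of facets shared by two active elements, and let $\F_\Gamma\subset\F_i$ contain those belonging to a cut element. On a facet, $\jump{\partial_n^jv}$ is the jump of the $j$-th normal derivative. For $k\ge1$ put
\[
\mathcal X_h^k:=\{v\in C^0(\Omega_h^*): v|_T\in P_k(T)\ \forall\, T\in\T\},\qquad \V:=[\mathcal X_h^k]^d .
\]
We make no assumption on how $\Gamma$ meets the mesh. The following form of the cone condition suffices.

\begin{lemma}\label{lem:cone}
There are $\kappa\ge2$ and $\rho_1>0$, depending only on $\Omega$, with the following property. For all $y\in\Omega$ and $0<\rho\le\rho_1$ there is a point $a$ with $|a-y|\le\kappa\rho$ such that every closed segment from a point of $B(a,\rho)$ to a point of $\Omega\cap B(y,\rho)$ lies in $\Omega$.
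\end{lemma}
\begin{proof}
There are $\rho_0,M>0$ such that, for each $y_0\in\Gamma$ and after a rotation, $\Omega$ coincides in $B(y_0,\rho_0)$ with the subgraph $\{x_d<\Psi(x')\}$ of an $M$-Lipschitz function. Put $\kappa=2M+2$ and $\rho_1=\rho_0/(\kappa+2)$. If $B(y,\rho)\subset\Omega$, take $a=y$. Otherwise choose $y_0\in\Gamma\cap B(y,\rho)$ and take $a=y-\kappa\rho e_d$. A vector $w$ from $x\in\Omega\cap B(y,\rho)$ to a point of $B(a,\rho)$ satisfies $|w'|<2\rho$ and $w_d<-2M\rho$. For $0\le t\le1$ this gives
\[
\Psi(x'+tw')-(x_d+tw_d)\ge\Psi(x')-x_d+t(-M|w'|-w_d)>0 ,
\]
and the segment stays in $B(y_0,\rho_0)$.
\end{proof}

Let $\mathcal N_h$ be the set of vertices of uncut elements. Apply Lemma~\ref{lem:cone} with $\rho=2h$. An element containing $a$ is then uncut, so every point of $\Omega$ is within distance $(2\kappa+1)h$ of $\mathcal N_h$. For each vertex $y$ of $\T$, let $\nu(y)$ be a nearest point of $\mathcal N_h$ and let $\lambda_y$ be the piecewise linear hat function. In the spirit of aggregated elements \cite{BVM}, define
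\[
\chi_z:=\sum_{\nu(y)=z}\lambda_y\quad(z\in\mathcal N_h),\qquad \Q:=\operatorname{span}\{\chi_z:z\in\mathcal N_h\}.
\]
From now on $\rho:=(2\kappa+4)h$. Then
\begin{equation}\label{eq:pu}
\sum_z\chi_z=1,\qquad 0\le\chi_z\le1,\qquad|\nabla\chi_z|\lesssim h^{-1},\qquad\operatorname{supp}\chi_z\subset B(z,\rho).
\end{equation}

\subsection{A Short Review of the CIP Cut Finite Element Method}\label{ssec:review}
We use the parameters
\begin{equation}\label{eq:param}
\phi:=\mu+\beta_\infty h+\sigma h^2,\qquad\tau:=\frac{h^2}{\phi},\qquad
\Phi_p^{-1}:=\mu+\beta_\infty C_P+\sigma C_P^2+\frac{\beta_\infty^2C_P^2}{\mu+\sigma C_P^2},
\end{equation}
and note that $\mu\le\phi\le\Phi_p^{-1}$. For $U=(u,p)$ and $V=(v,q)$, the Nitsche forms are
\begin{align*}
n_h(u,v)&:=-((\beta\cdot n)u,v)_{\Gamma_{\rm in}}-2\mu(u,\eps(v)n)_\Gamma+\frac{\gamma\mu}{h}(u,v)_\Gamma+\frac{\gamma\phi}{h}(u\cdot n,v\cdot n)_\Gamma,\\
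c_h(u,v)&:=2\mu(\eps(u),\eps(v))-2\mu(\eps(u)n,v)_\Gamma+n_h(u,v),\\
b_h(p,v)&:=-(p,\nabla\cdot v)+(p,v\cdot n)_\Gamma=(\nabla p,v),\\
A_h(U,V)&:=(\sigma u+\beta\cdot\nabla u,v)+c_h(u,v)+b_h(p,v)-b_h(q,u).
\end{align*}
The scheme of \cite{MSW} is posed on $\V\times\mathcal X_h^k$ with the load $(f,v_h)$. It uses $A_h$ with $\phi$ replaced by $\phi_T:=\mu+\|\beta\|_{0,\infty,T}h+\sigma h^2$. It adds positive semidefinite ghost penalties and three CIP terms $s_u$, $s_\beta$, $s_p$. These penalize $\jump{\nabla\cdot u_h}$, $\jump{\beta\cdot\nabla u_h}$ and $\jump{\partial_np_h}$ on $\F_i$, with weights $h\phi_T$, $h^3/\phi_T$ and $h^3/\phi_T$ averaged over the two neighbors. Its main estimate \cite[Theorem~7.4]{MSW} is
\begin{multline}\label{eq:old}
\tn{u-u_h}_{\rm CIP}+\Phi_p^{1/2}\|p-p_h\|\lesssim(1+\omega_h)^{1/2}\phi^{1/2}h^{r_u-1}\|u\|_{r_u}\\
+\Big(\Phi_p+\max_{T\in\T}\phi_T^{-1}\Big)^{1/2}h^{s_p}\|p\|_{s_p},\qquad\omega_h:=\frac{h^2|\beta|_{1,\infty}}{\mu+\sigma h^2}.
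\end{multline}
Here $u\in H^r$, $p\in H^s$, $r_u=\min\{r,k+1\}\ge2$, $s_p=\min\{s,k+1\}$, and
\[
\tn{v}_{\rm CIP}^2=\sigma\|v\|^2+\mu\|\nabla v\|^2+\frac{\gamma\mu}{h}\|v\|_\Gamma^2+\||\beta\cdot n|^{1/2}v\|_\Gamma^2+\frac\gamma h\|\phi_T^{1/2}v\cdot n\|_\Gamma^2+(s_u+s_\beta)(v,v).
\]
The hypotheses there are $\sigma>0$, $\beta\in W^{1,\infty}(\Omega)^d$, comparability of $\|\beta\|_{0,\infty,T}$ on neighboring elements, and three conditions on the way $\Gamma$ intersects the mesh.

\subsection{Local Pressure Potentials}
For $z\in\mathcal N_h$, let $a_z$ be the point given by Lemma~\ref{lem:cone} for $y=z$. Let $D_z$ be the union of the segments from $B(a_z,\rho)$ to $\Omega\cap B(z,\rho)$. It is open and star-shaped with respect to $B(a_z,\rho)$, and
\[
\Omega\cap B(z,\rho)\subset D_z\subset\Omega\cap K_z,\qquad K_z:=B(a_z,(\kappa+1)\rho).
\]
The balls $K_z$ have bounded overlap, because a ball of radius $Ch$ contains a bounded number of vertices. Fix $\theta\in C_c^\infty(B(0,1))$ with integral one and put $\theta_z(a):=\rho^{-d}\theta((a-a_z)/\rho)$. For $w\in L^2(\Omega)^d$ define
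\begin{equation}\label{eq:P}
R_zw(x):=\int\theta_z(a)\int_0^1w\big(a+t(x-a)\big)\cdot(x-a)\,dt\,da\quad(x\in D_z),\qquad
\PP w:=\sum_{z\in\mathcal N_h}\chi_zR_zw .
\end{equation}
Only values of $w$ in $\Omega$ are used. Lemma~\ref{lem:P} shows that $\PP w\in H^1(\Omega)$ and that
\begin{alignat}{2}
\|\PP w\|_{1,h}&\lesssim h\|w\|&&\forall\, w\in L^2(\Omega)^d,\label{eq:Pstab}\\
\psi-\PP\nabla\psi&=I_h\psi:=\sum_z(\theta_z,\psi)\chi_z\in\Q\qquad&&\forall\,\psi\in H^1(\Omega).\label{eq:commute}
\end{alignat}

\subsection{The Method}
Let $\nabla_h\cdot$ denote the elementwise divergence, and $\LL_h$ the operator $\LL$ applied elementwise. For $V=(v_h,q)\in\V\times H^1(\Omega)$ write $\varrho(V):=\LL_hv_h+\nabla q$. The stabilization terms are
\begin{align*}
S_h(U,V)&:=\tau(\varrho(U),\varrho(V))+\phi(\nabla\cdot u_h,\nabla\cdot v_h),\\
J_h(u_h,v_h)&:=\phi\sum_{F\in\F_i}h(\jump{\partial_nu_h},\jump{\partial_nv_h})_F+\phi\sum_{F\in\F_\Gamma}\sum_{j=2}^kh^{2j-1}(\jump{\partial_n^ju_h},\jump{\partial_n^jv_h})_F .
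\end{align*}
The form $J_h$ contains both the CIP term and the ghost penalty for the velocity. Set
\begin{align*}
B_h(U,V)&:=A_h(U,V)+S_h(U,V)+J_h(u_h,v_h),\\
\ell_h(V)&:=(f,v_h+\tau\varrho(V))+n_h(g,v_h)-(g\cdot n,q)_\Gamma,
\end{align*}
and introduce the finite-dimensional space
\begin{equation}\label{eq:W}
\W:=\{(v_h,\;q_h-\PP\LL_hv_h):v_h\in\V,\ q_h\in\Q\}.
\end{equation}
The method reads: find $U_h=(u_h,p_h)\in(0,\PP f)+\W$ with $\bar p_h=0$ such that
\begin{equation}\label{eq:method}
B_h(U_h,V)=\ell_h(V)\qquad\forall\, V\in\W .
\end{equation}
Thus $p_h=q_h+\PP(f-\LL_hu_h)$, and the unknowns are $u_h\in\V$ and $q_h\in\Q$. The matrix has a bounded number of entries in each row. The pair $(0,1)$ belongs to $\W$ and annihilates $\ell_h$ and both arguments of $B_h$. We assume $\gamma\ge\gamma_0$, with $\gamma_0$ from Lemma~\ref{lem:coer}. Then \eqref{eq:method} has a unique solution by Theorem~\ref{thm:infsup}.

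\begin{proposition}\label{prop:inv}
If $f$ is replaced by $f+\nabla\psi$ with $\psi\in H^1(\Omega)$, then $u_h$ is unchanged and $p_h$ is replaced by $p_h+\psi-\bar\psi$.
\end{proposition}
\begin{proof}
By \eqref{eq:commute}, $U_h+(0,\psi-\bar\psi)$ lies in $(0,\PP(f+\nabla\psi))+\W$. Moreover $B_h((0,\psi-\bar\psi),V)=(\nabla\psi,v_h+\tau\varrho(V))$, which is exactly the change in $\ell_h(V)$. The claim follows from uniqueness.
\end{proof}

\subsection{Summary of Stability and A Priori Error Estimates}
For $v\in H^1(\Omega)^d$ and $V=(v_h,q)\in\V\times H^1(\Omega)$ define
\begin{align*}
\tn{v}^2&:=\sigma\|v\|^2+\mu\|\nabla v\|^2+\frac\mu h\|v\|_\Gamma^2+\||\beta\cdot n|^{1/2}v\|_\Gamma^2+\frac\phi h\|v\cdot n\|_\Gamma^2+\phi\|\nabla\cdot v\|^2,\\
|V|_h^2&:=\tn{v_h}^2+J_h(v_h,v_h)+\tau\|\varrho(V)\|^2,\qquad\tn{V}_h^2:=|V|_h^2+\Phi_p\|q-\bar q\|^2 .
\end{align*}
The error is measured by
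\[
\Err:=\tn{u-u_h}+J_h(u_h,u_h)^{1/2}+\tau^{1/2}\|f-\LL_hu_h-\nabla p_h\|+\Phi_p^{1/2}\|p-p_h\| .
\]
Our main results are the following.
\begin{itemize}
\item The form $B_h$ is inf-sup stable on $\W$ in $\tn{\cdot}_h$, uniformly in the cut position and the coefficients (Theorem~\ref{thm:infsup}).
\item If $u\in H^r(\Omega)^d$ with $r\ge2$, and $r_u=\min\{r,k+1\}$, then (Theorem~\ref{thm:main})
\begin{equation}\label{eq:new}
\Err\lesssim(\mu+\beta_\infty h+\sigma h^2)^{1/2}h^{r_u-1}\|u\|_{r_u}.
\end{equation}
For $1\le r<2$ the same bound holds with the additional term $\mu^{1/2}h\,\mathcal D(u)$.
\end{itemize}

\begin{remark}
In the setting of \cite{MSW}, $\Err$ dominates the left-hand side of \eqref{eq:old}. Indeed, $\nabla u$ has no jumps and $\jump{\nabla u_h}=\jump{\partial_nu_h}\otimes n_F$. If $\beta$ is extended outside $\Omega$ with $|\beta|\lesssim\beta_\infty$, then $\phi_T\lesssim\phi$ and $h^2\phi_T^{-1}\|\beta\|_{0,\infty,T}^2\lesssim\phi$. Hence $(s_u+s_\beta)(u-u_h,u-u_h)\lesssim J_h(u_h,u_h)$, and the other terms are contained in $\tn{u-u_h}$. So \eqref{eq:new} implies \eqref{eq:old} with $\omega_h=0$ and without its second line's pressure term.
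\end{remark}

\section{Analytical Examples}\label{sec:examples}

\subsection{A Fluid at Rest}
Let $g=0$ and $f=\nabla\psi$, so that $u=0$ and $p=\psi-\bar\psi$. By Proposition~\ref{prop:inv}, the method \eqref{eq:method} returns the exact velocity and the exact pressure for every $\psi\in H^1(\Omega)$. The earlier scheme behaves differently.

\begin{proposition}\label{prop:noflow}
If $\psi$ is a polynomial of degree exactly $k+1$, the scheme of Section~\ref{ssec:review} gives $u_h\ne0$ on every mesh. Consequently, its velocity error cannot be bounded in terms of $u$ alone.
\end{proposition}
\begin{proof}
Suppose that $u_h=0$. Testing with $(0,p_h)$ gives $s_p(p_h,p_h)=0$. So $\nabla p_h$ has no jumps, and $v_h:=\nabla(\psi-p_h)$ belongs to $\V$. Testing with $(v_h,0)$ gives $(\nabla p_h,v_h)=(\nabla\psi,v_h)$, that is, $\nabla p_h=\nabla\psi$ in $\Omega$. This is impossible because $p_h$ is piecewise of degree at most $k$.
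\end{proof}

\subsection{Convection-Dominated Flow with a Stagnation Point}
Let $u$, $p$ and $\beta\neq 0$ be smooth and fixed, and let $\beta$ vanish at some point of $\overline\Omega$. This happens at any no-slip wall. Then $\min_T\phi_T\le\mu+(|\beta|_{1,\infty}+\sigma)h^2$ up to a constant. For fixed $\sigma>0$ and $\mu\le h^2$, the pressure term in \eqref{eq:old} is therefore no smaller than a multiple of $h^k$. In the same regime, \eqref{eq:new} gives
\[
\|u-u_h\|\lesssim(\beta_\infty/\sigma)^{1/2}h^{k+1/2}\|u\|_{k+1}\qquad\text{once }\mu+\sigma h^2\le\beta_\infty h .
\]
If instead $\sigma=0$ and $\mu\to0$ on a fixed mesh, then $\omega_h\to\infty$, whereas the right-hand side of \eqref{eq:new} tends to $\beta_\infty^{1/2}h^{k+1/2}\|u\|_{k+1}$. In this limit $\Err$ still controls the divergence, the normal velocity on $\Gamma$, the gradient jumps and the momentum residual. As in \cite{MSW}, the weights of the $L^2$ errors degenerate.

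\section{Auxiliary Inequalities and Interpolation Estimates}\label{sec:tools}

\subsection{Trace Inequalities and Inverse Estimates}
Let $\Sigma_h:=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<h\}$. For $w\in H^1(\Omega)$ we have
\begin{align}
h^{1/2}\|w\|_\Gamma&\lesssim\|w\|_{1,h},\label{eq:trace}\\
\|w\|_{\Sigma_h}&\lesssim h^{1/2}\|w\|_\Gamma+h\|\nabla w\| .\label{eq:strip}
\end{align}
Both follow by integrating along vertical lines in the Lipschitz charts; see \cite[Theorem~1.5.1.10]{Gri} for the first. Extending a function from one element to $\R^d$ and applying \eqref{eq:trace} gives, for elementwise $H^1$ functions,
\begin{equation}\label{eq:cuttrace}
h^{1/2}\|w\|_\Gamma\lesssim\|w\|_{\T}+h\|\nabla w\|_{\T}.
\end{equation}
We also use the usual inverse estimates on elements and facets, and the Poincar\'e and Korn inequalities \cite{BS}
\begin{equation}\label{eq:korn}
\|v\|\lesssim C_P\big(\|\nabla v\|+h^{-1/2}\|v\|_\Gamma\big),\qquad\|\nabla v\|\lesssim\|\eps(v)\|+h^{-1/2}\|v\|_\Gamma .
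\end{equation}
By \eqref{eq:trace} and the first expression for $b_h$,
\begin{equation}\label{eq:b}
|b_h(s,v)|\lesssim\phi^{-1/2}\|s\|_{1,h}\tn{v}\qquad\forall\, s\in H^1(\Omega),\ v\in H^1(\Omega)^d .
\end{equation}

\subsection{The Role of the Ghost Penalty}
\begin{lemma}\label{lem:ghost}
For $v_h\in\V$ we have $J_h(v_h,v_h)\lesssim\phi\|\nabla v_h\|_{\T}^2$ and
\[
\|v_h\|_{\T}^2\lesssim\|v_h\|^2+h^2\phi^{-1}J_h(v_h,v_h),\qquad\|\nabla v_h\|_{\T}^2\lesssim\|\nabla v_h\|^2+\phi^{-1}J_h(v_h,v_h).
\]
\end{lemma}
\begin{proof}
The first bound is an inverse estimate. For the others, let $T$ be cut and let $y\in\Omega$ be an interior point of $T$. Take $a$ from Lemma~\ref{lem:cone} with radius $2h$. For almost every $a'\in B(a,h)$, the segment from $y$ to $a'$ avoids all subsimplices of dimension at most $d-2$. It lies in $\Omega$, has length $\lesssim h$, and ends in an uncut element. Thus $T$ is joined to an uncut element $T'$ by a chain of bounded length that crosses only facets of $\F_\Gamma$. For neighbors $T_1,T_2$ with common facet $F$, it is known \cite[Lemma~5.1]{MLLR} that
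\[
\|v_h\|_{T_1}^2\lesssim\|v_h\|_{T_2}^2+\sum_{j=1}^kh^{2j+1}\|\jump{\partial_n^jv_h}\|_F^2 .
\]
Iterating along the chain and summing over $T$ proves the $L^2$ bound. For the gradient, apply the same inequality to $v_h$ minus its mean over $T'$, and use an inverse estimate on $T$ and Poincar\'e's inequality on $T'$.
\end{proof}

Since $\mu\le\phi$, Lemma~\ref{lem:ghost}, \eqref{eq:cuttrace} and inverse estimates yield
\begin{equation}\label{eq:visc}
\mu\big(\|\nabla v_h\|_{\T}^2+h\|\nabla v_h\|_\Gamma^2+h^2|v_h|_{2,\T}^2\big)\lesssim\mu\|\nabla v_h\|^2+J_h(v_h,v_h).
\end{equation}

\subsection{Interpolation Operators}
For $w\in L^2(\R^d)^d$, define the Cl\'ement-type interpolant $\pi_hw\in\V$ as follows. Its value at a Lagrange node is that of the $L^2(T)$ projection of $w$ onto $P_k(T)^d$, for one fixed active element $T$ containing the node. The operator is locally $L^2$ stable and reproduces polynomials of degree $k$. The Bramble--Hilbert lemma on balls of radius $Ch$ therefore gives
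\begin{align}
h^{-1}\|w-\pi_hw\|_{\T}+\|\nabla\pi_hw\|_{\T}&\lesssim\|\nabla w\|_{\R^d},\label{eq:int1}\\
\sum_{j=0}^2h^{j-1}|w-\pi_hw|_{j,\T}+\phi^{-1/2}J_h(\pi_hw,\pi_hw)^{1/2}&\lesssim h^{m-1}\|w\|_{m,\R^d},\quad2\le m\le k+1.\label{eq:int2}
\end{align}
To bound $J_h$, subtract a polynomial approximation of $w$ on the two elements at each facet and use inverse estimates. Non-integer $m$ follows by interpolation of linear operators. We write $u^*$ for the Stein extension of $u$ to $\R^d$, which satisfies $\|u^*\|_{m,\R^d}\lesssim\|u\|_m$ \cite{Ste}.

\subsection{Properties of the Local Potentials}
We use the following result of Costabel and McIntosh \cite[Section~3, Corollary~3.4]{CM}. Let $D$ be a bounded domain that is star-shaped with respect to a ball containing $\operatorname{supp}\theta$. Then the path integral in \eqref{eq:P}, with weight $\theta$, defines a bounded operator $R:L^2(D)^d\to H^1(D)$, and $R\nabla\psi=\psi-(\theta,\psi)_D$ for $\psi\in H^1(D)$.

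\begin{lemma}\label{lem:P}
The operator $\PP$ maps $L^2(\Omega)^d$ into $H^1(\Omega)$ and satisfies \eqref{eq:Pstab} and \eqref{eq:commute}. More generally, for $w_z\in L^2(D_z)^d$,
\begin{equation}\label{eq:Ploc}
\Big\|\sum_z\chi_zR_zw_z\Big\|_{1,h}^2\lesssim h^2\sum_z\|w_z\|_{D_z}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Apply the quoted result on the single domain $D=B(0,\kappa+1)$, and translate and scale to $K_z$. This gives
\[
\|R_zw\|_{K_z}+\rho\|\nabla R_zw\|_{K_z}\lesssim\rho\|w\|_{K_z}\qquad\forall\, w\in L^2(K_z)^d .
\]
As $D_z$ is star-shaped with respect to $B(a_z,\rho)$, the restriction of $R_zw$ to $D_z$ depends only on $w|_{D_z}$. Extending $w_z$ by zero, we obtain the same bound with $D_z$ in place of $K_z$, and with the same constant. Now \eqref{eq:Ploc} follows from \eqref{eq:pu}, the product rule and the bounded overlap, and \eqref{eq:Pstab} is the case $w_z=w|_{D_z}$. Applying the quoted identity to an extension of $\psi$ gives $R_z\nabla\psi=\psi-(\theta_z,\psi)$ on $D_z$. Multiplying by $\chi_z$ and summing proves \eqref{eq:commute}.
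\end{proof}

The next lemma is needed only for solutions that are not in $H^2$.

\begin{lemma}\label{lem:Ih}
For $q\in L^2(\Omega)$,
\[
\|q-I_hq\|^2+h^2\|\nabla I_hq\|^2\lesssim\sum_z\ \sup_{0\neq w\in H^1_0(D_z)^d}\frac{(q,\nabla\cdot w)_{D_z}^2}{\|\nabla w\|_{D_z}^2}.
\]
\end{lemma}
\begin{proof}
Put $c_z=(\theta_z,q)$. By \eqref{eq:pu}, $q-I_hq=\sum_z\chi_z(q-c_z)$ and $\nabla I_hq=\sum_z(c_z-q)\nabla\chi_z$. So the left-hand side is $\lesssim\sum_z\|q-c_z\|_{D_z}^2$. Since $\theta_z$ has integral one and $\|\theta_z\|\,|D_z|^{1/2}\lesssim1$, we have $\|q-c_z\|_{D_z}\lesssim\|q-m_z\|_{D_z}$, where $m_z$ is the mean of $q$ over $D_z$. By Bogovski\u{\i}'s theorem \cite[Lemma~III.3.1]{Gal}, there is $w\in H^1_0(D_z)^d$ with $\nabla\cdot w=q-m_z$ and $\|\nabla w\|_{D_z}\le C\|q-m_z\|_{D_z}$. The constant depends only on $d$ and on $\operatorname{diam}(D_z)/\rho\le2(\kappa+1)$. Inserting this $w$ completes the proof.
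\end{proof}

\section{Stability Properties}\label{sec:stability}
We first prove coercivity in $|\cdot|_h$, then recover the $L^2$ norm of the pressure, and finally combine the two. Up to and including Theorem~\ref{thm:infsup}, we use only two facts about $\W$: the operator $\PP$ is linear and satisfies \eqref{eq:Pstab}, and $\Q$ is a finite-dimensional subspace of $H^1(\Omega)$ containing the constants.

\begin{lemma}\label{lem:coer}
There is $\gamma_0$, depending only on $\Omega$, $k$ and the mesh regularity, such that for $\gamma\ge\gamma_0$
\[
|V|_h^2\lesssim B_h(V,V)\qquad\forall\, V\in\W .
\]
\end{lemma}
\begin{proof}
Let $V=(v_h,q)$. The terms with $b_h$ cancel, and \eqref{eq:green} gives
\begin{align*}
B_h(V,V)={}&\sigma\|v_h\|^2+\tfrac12\||\beta\cdot n|^{1/2}v_h\|_\Gamma^2+\frac{\gamma\phi}{h}\|v_h\cdot n\|_\Gamma^2+\phi\|\nabla\cdot v_h\|^2+\tau\|\varrho(V)\|^2\\
&+2\mu\|\eps(v_h)\|^2+\frac{\gamma\mu}{h}\|v_h\|_\Gamma^2+J_h(v_h,v_h)-4\mu(\eps(v_h)n,v_h)_\Gamma .
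\end{align*}
Put $X^2:=\mu\|\eps(v_h)\|^2+\mu h^{-1}\|v_h\|_\Gamma^2+J_h(v_h,v_h)$. By \eqref{eq:korn}, $\mu\|\nabla v_h\|^2\lesssim X^2$. Hence \eqref{eq:visc} gives a constant $C_0$, independent of $\gamma$, with
\[
4\mu|(\eps(v_h)n,v_h)_\Gamma|\le C_0X(\mu/h)^{1/2}\|v_h\|_\Gamma\le\tfrac12X^2+\tfrac12C_0^2\,\frac\mu h\|v_h\|_\Gamma^2 .
\]
For $\gamma\ge\gamma_0:=1+C_0^2/2$, the second line of $B_h(V,V)$ is at least $X^2/2$.
\end{proof}

In the next lemma the test velocity carries its own pressure component, as required by \eqref{eq:W}. We abbreviate $\Lambda:=\Phi_p^{-1/2}$, so that $\phi\le\Lambda^2$.

\begin{lemma}\label{lem:pressure}
For every $V=(v_h,q)\in\W$ with $\bar q=0$ there is $Y\in\W$ such that
\[
\tn{Y}_h\lesssim\Lambda\|q\|,\qquad\big|B_h(V,Y)-\|q\|^2\big|\lesssim\Lambda|V|_h\|q\| .
\]
\end{lemma}
\begin{proof}
Choose $w\in H^1_0(\Omega)^d$ with $\nabla\cdot w=-q$ and $\|\nabla w\|\lesssim\|q\|$ \cite{GR}, and extend it by zero. Put
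\[
w_h:=\pi_hw,\qquad y:=-\PP\LL_hw_h,\qquad Y:=(w_h,y)\in\W .
\]

\noindent\textbf{Step 1: the norm of $Y$.} By \eqref{eq:int1}, \eqref{eq:trace} and $w|_\Gamma=0$,
\begin{equation}\label{eq:wh}
h^{-1}\|w-w_h\|+\|\nabla w_h\|_{\T}+h^{-1/2}\|w_h\|_\Gamma+C_P^{-1}\|w_h\|\lesssim\|q\| .
\end{equation}
With Lemma~\ref{lem:ghost}, this gives
\[
\tn{w_h}^2+J_h(w_h,w_h)\lesssim(\sigma C_P^2+\phi)\|q\|^2\lesssim\Lambda^2\|q\|^2 .
\]
By \eqref{eq:Pstab} and an inverse estimate,
\begin{equation}\label{eq:y}
\|y\|_{1,h}\lesssim h\|\LL_hw_h\|\lesssim(\sigma hC_P+\beta_\infty h+\mu)\|q\|\lesssim\phi^{1/2}\Lambda\|q\| ,
\end{equation}
where we used $\sigma hC_P=(\sigma h^2)^{1/2}(\sigma C_P^2)^{1/2}$. Hence $\tau^{1/2}\|\varrho(Y)\|\lesssim\Lambda\|q\|$ and $\Phi_p^{1/2}\|y-\bar y\|\lesssim\phi^{1/2}\|q\|\le\Lambda\|q\|$. This proves the first claim.

\smallskip\noindent\textbf{Step 2: the value of $B_h(V,Y)$.} Write $w_h=w-(w-w_h)$ and note that
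\[
\sigma v_h+\beta\cdot\nabla v_h+\nabla q=\varrho(V)+2\mu\nabla_h\cdot\eps(v_h).
\]
Using $(\nabla q,w)=\|q\|^2$ and \eqref{eq:green}, we get $B_h(V,Y)-\|q\|^2=I+II+III$, where
\begin{align*}
I&=\sigma(v_h,w)-(v_h,\beta\cdot\nabla w),\\
II&=-\big(\varrho(V)+2\mu\nabla_h\cdot\eps(v_h),\,w-w_h\big),\\
III&=c_h(v_h,w_h)+S_h(V,Y)+J_h(v_h,w_h)-b_h(y,v_h).
\end{align*}
By \eqref{eq:korn}, $(\mu+\sigma C_P^2)\|v_h\|^2\lesssim C_P^2\tn{v_h}^2$. Therefore
\[
|I|\lesssim\Big(\sigma^{1/2}C_P+\frac{\beta_\infty C_P}{(\mu+\sigma C_P^2)^{1/2}}\Big)\tn{v_h}\,\|q\|\lesssim\Lambda|V|_h\|q\| .
\]
By \eqref{eq:wh} and \eqref{eq:visc}, $|II|\lesssim(\phi^{1/2}+\mu^{1/2})|V|_h\|q\|$. The first three terms of $III$ are $\lesssim|V|_h|Y|_h$ by the Cauchy--Schwarz inequality and \eqref{eq:visc}. The last one is $\lesssim\Lambda|V|_h\|q\|$ by \eqref{eq:b} and \eqref{eq:y}.
\end{proof}

\begin{theorem}\label{thm:infsup}
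For all $V\in\W$,
\[
\tn{V}_h\lesssim\sup_{Y\in\W,\ \tn{Y}_h\ne0}\frac{B_h(V,Y)}{\tn{Y}_h}.
\]
In particular, \eqref{eq:method} has a unique solution.
\end{theorem}
\begin{proof}
Denote the supremum by $M$. Adding a constant to the pressure changes neither side, so let $V=(v_h,q)$ with $\bar q=0$. Lemma~\ref{lem:pressure} gives $\|q\|^2\lesssim\Lambda(M+|V|_h)\|q\|$, that is, $\Phi_p^{1/2}\|q\|\lesssim M+|V|_h$. Lemma~\ref{lem:coer} gives $|V|_h^2\lesssim M\tn{V}_h$. Thus $\tn{V}_h^2\lesssim M^2+M\tn{V}_h$, which is the claim. Since $\tn{\cdot}_h$ is a norm on $\W$ modulo constant pressures, the square system \eqref{eq:method} on this quotient is nonsingular.
\end{proof}

The method has no ghost penalty for the pressure. The choice of $\Q$ makes one unnecessary.

\begin{corollary}\label{cor:cond}
Use the nodal basis of $\V$ and the basis $\{\chi_z\}$ of $\Q$, and restrict trial and test coefficients to the subspace $\bar q_h=0$. The Euclidean condition number of \eqref{eq:method} is at most $Ch^{-2}$. Here $C$ may depend on $\mu$, $\sigma$ and $\beta_\infty$, but not on $h$ or the cut position.
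\end{corollary}
\begin{proof}
For $V=(v_h,q)$ with $q=q_h-\PP\LL_hv_h$ and $\bar q_h=0$, put $\|V\|_0^2:=\|v_h\|_{\T}^2+\|q_h\|^2$. Each $z\in\mathcal N_h$ is a vertex of an uncut element, on which the nodal values of $q_h$ are its coefficients. So $\|V\|_0^2$ is equivalent to $h^d$ times the squared Euclidean norm of the coefficient vector, and $\|\nabla q_h\|\lesssim h^{-1}\|q_h\|$.

Inverse estimates and \eqref{eq:Pstab} give $\|\LL_hv_h\|+\|\nabla q\|\le Ch^{-2}\|V\|_0$. Together with $\tau\le h^2/\mu$ and \eqref{eq:cuttrace}, this yields $|B_h(U,V)|\le Ch^{-2}\|U\|_0\|V\|_0$.

Conversely, \eqref{eq:korn} and Lemma~\ref{lem:ghost} give $\|v_h\|_{1,\T}\le C|V|_h$. Also
\[
\|q_h\|\le\|q-\bar q\|+\|\PP\LL_hv_h\|\le\|q-\bar q\|+C\|v_h\|_{1,\T}.
\]
Hence $\|V\|_0\le C\tn{V}_h$, and Theorem~\ref{thm:infsup} implies $\|U\|_0\le C\sup_VB_h(U,V)/\|V\|_0$. The upper and lower bounds together prove the claim.
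\end{proof}

\section{A Priori Error Estimates}\label{sec:apriori}
We bound the error in terms of an arbitrary comparison pair, estimate the interpolation errors, and then choose the comparison pressure with the help of \eqref{eq:commute}.

\subsection{Consistency Error Estimates}
Let $\tilde u\in H^2(\R^d)^d$, $\tilde p\in H^1(\Omega)$ and $u_I\in\V$ be arbitrary. The pair $(\tilde u,\tilde p)$ is a regularization of the solution; if $u\in H^2$ it will be $(u^*,p)$. Put $\eta:=u-u_I$, $\tilde\eta:=\tilde u-u_I$ and
\begin{align*}
G&:=f-\sigma u-\beta\cdot\nabla u+2\mu\nabla\cdot\eps(\tilde u)-\nabla\tilde p,&
r_I&:=f-\LL_hu_I-\nabla\tilde p,\\
\delta&:=h\|G\|+\mu\|\nabla(u-\tilde u)\|+\|p-\tilde p\|,&
N&:=h^{-1}\|\eta\|_{1,h}+|\tilde\eta|_{1,\T}+h|\tilde\eta|_{2,\T}.
\end{align*}
Since $r_I=G+\sigma\eta+\beta\cdot\nabla\eta-2\mu\nabla_h\cdot\eps(\tilde\eta)$, we have
\begin{equation}\label{eq:rI}
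h\|r_I\|\lesssim\phi N+\delta .
\end{equation}

\begin{lemma}\label{lem:cons}
Let $s\in H^1(\Omega)$, $U_I:=(u_I,\tilde p+s)$ and
\[
E:=\phi^{1/2}N+J_h(u_I,u_I)^{1/2}+\mu^{-1/2}\delta+\phi^{-1/2}\|s\|_{1,h}.
\]
Then $|\ell_h(V)-B_h(U_I,V)|\lesssim E\,|V|_h$ for all $V\in\W$. If moreover $U_h-U_I\in\W$, then $\Err\lesssim E$.
\end{lemma}
\begin{proof}
Let $V=(v_h,q)$. In $(f,v_h)$, express $f$ through the definition of $G$ and integrate the term with $\tilde u$ by parts on $\Omega$. Use also $n_h(g,v_h)=n_h(u,v_h)$ and $(g\cdot n,q)_\Gamma=(\nabla q,u)$, which holds because $\nabla\cdot u=0$. This gives $\ell_h(V)-B_h(U_I,V)=I+II+III+IV$ with
\begin{align*}
I&=(\sigma\eta+\beta\cdot\nabla\eta,v_h)-(\nabla q,\eta)+n_h(\eta,v_h),\\
II&=2\mu(\eps(\tilde\eta),\eps(v_h))-2\mu(\eps(\tilde\eta)n,v_h)_\Gamma+\phi(\nabla\cdot\eta,\nabla\cdot v_h)-J_h(u_I,v_h),\\
III&=-b_h(s,v_h)+\tau(r_I-\nabla s,\varrho(V)),\\
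IV&=(G,v_h).
\end{align*}

\noindent\textbf{Term $I$.} By \eqref{eq:green} and the identity $\beta\cdot\nabla v_h+\nabla q=\varrho(V)-\sigma v_h+2\mu\nabla_h\cdot\eps(v_h)$,
\[
I=\big(\eta,\;2\sigma v_h-\varrho(V)-2\mu\nabla_h\cdot\eps(v_h)\big)+((\beta\cdot n)\eta,v_h)_\Gamma+n_h(\eta,v_h).
\]
By \eqref{eq:visc}, the volume term is
\[
\lesssim(\sigma^{1/2}+\tau^{-1/2}+\mu^{1/2}h^{-1})\|\eta\|\,|V|_h\lesssim\phi^{1/2}h^{-1}\|\eta\|\,|V|_h .
\]
The boundary terms are $\lesssim\phi^{1/2}h^{-1/2}\|\eta\|_\Gamma|V|_h$, by \eqref{eq:visc} and $\beta_\infty h\le\phi$. With \eqref{eq:trace} we obtain $|I|\lesssim\phi^{1/2}N|V|_h$.

\smallskip\noindent\textbf{Term $II$.} By \eqref{eq:cuttrace}, $h^{1/2}\|\nabla\tilde\eta\|_\Gamma\lesssim N$. The Cauchy--Schwarz inequality then gives $|II|\lesssim(\phi^{1/2}N+J_h(u_I,u_I)^{1/2})|V|_h$.

\smallskip\noindent\textbf{Term $III$.} By \eqref{eq:rI} and $\mu\le\phi$,
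\begin{equation}\label{eq:resI}
\tau^{1/2}\|r_I-\nabla s\|\le\phi^{-1/2}\big(h\|r_I\|+\|s\|_{1,h}\big)\lesssim E .
\end{equation}
Together with \eqref{eq:b}, this gives $|III|\lesssim E|V|_h$.

\smallskip\noindent\textbf{Term $IV$.} Let $\zeta:=\min\{1,\operatorname{dist}(\cdot,\Gamma)/h\}$. Then $\zeta v_h\in H^1_0(\Omega)^d$, and \eqref{eq:weak} gives
\[
IV=(G,(1-\zeta)v_h)+2\mu(\eps(u-\tilde u),\eps(\zeta v_h))-(p-\tilde p,\nabla\cdot(\zeta v_h)).
\]
Both $1-\zeta$ and $\nabla\zeta$ vanish almost everywhere outside $\Sigma_h$, and $|\nabla\zeta|\le h^{-1}$. So \eqref{eq:strip} yields
\[
h^{-1}\|(1-\zeta)v_h\|+\|\nabla(\zeta v_h)\|\lesssim\|\nabla v_h\|+h^{-1/2}\|v_h\|_\Gamma\lesssim\mu^{-1/2}|V|_h .
\]
Thus $|IV|\lesssim\mu^{-1/2}\delta|V|_h$, and the first claim is proved.

\smallskip\noindent\textbf{The error bound.} If $U_h-U_I\in\W$, then $B_h(U_h-U_I,V)=\ell_h(V)-B_h(U_I,V)$ for all $V\in\W$. Theorem~\ref{thm:infsup} gives $\tn{U_h-U_I}_h\lesssim E$. We now apply the triangle inequality to each part of $\Err$. By \eqref{eq:trace}, $\tn{\eta}\lesssim\phi^{1/2}N$, and $J_h(u_I,u_I)^{1/2}\le E$. The residual $f-\varrho(U_I)=r_I-\nabla s$ is bounded in \eqref{eq:resI}. Finally, let $e:=p_h-\tilde p-s$. Since $p$ and $p_h$ have mean zero and $\Phi_p\le\phi^{-1}\le\mu^{-1}$,
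\[
\Phi_p^{1/2}\|p-p_h\|\le\Phi_p^{1/2}\big(\|p-\tilde p\|+\|s\|+\|e-\bar e\|\big)\lesssim E .\qedhere
\]
\end{proof}

\subsection{Interpolation Error Estimates}
\begin{lemma}\label{lem:interp}
Let $u\in H^r(\Omega)^d$ with $1\le r\le k+1$. One can choose $\tilde u$, $\tilde p$ and $u_I$ such that
\[
N+\phi^{-1/2}J_h(u_I,u_I)^{1/2}\lesssim h^{r-1}\|u\|_r ,
\]
and such that $\delta=0$ if $r\ge2$, while $\delta\lesssim\mu\big(h^{r-1}\|u\|_r+h\mathcal D(u)\big)$ if $r<2$.
\end{lemma}
\begin{proof}
For $r\ge2$, take $\tilde u=u^*$, $\tilde p=p$ and $u_I=\pi_hu^*$. Then $G=0$ and $\delta=0$, and \eqref{eq:int2} gives the bound.

For $r<2$, obtain $\tilde u$ by restricting the Fourier transform of $u^*$ to $|\xi|\le h^{-1}$. By Plancherel's theorem,
\begin{equation}\label{eq:smooth}
h^{-1}\|u-\tilde u\|_{1,h}+h\|\tilde u\|_{2,\R^d}\lesssim h^{r-1}\|u\|_r .
\end{equation}
Take $u_I=\pi_h\tilde u$. The first bound follows from \eqref{eq:smooth} and from \eqref{eq:int2} with $m=2$.

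It remains to choose $\tilde p$. Let $\psi$ be a minimizer in \eqref{eq:D} and put
\[
p_0:=p-\psi,\qquad \tilde p:=\psi+I_hp_0,\qquad F:=f-\sigma u-\beta\cdot\nabla u-\nabla\psi+2\mu\nabla\cdot\eps(\tilde u).
\]
Then $p-\tilde p=p_0-I_hp_0$ and $G=F-\nabla I_hp_0$. By \eqref{eq:smooth}, $h\|F\|\lesssim\mu(h\mathcal D(u)+h^{r-1}\|u\|_r)$. For $w\in H^1_0(D_z)^d$, equation \eqref{eq:weak} and Poincar\'e's inequality give
\[
(p_0,\nabla\cdot w)=2\mu(\eps(u-\tilde u),\eps(w))-(F,w)\lesssim\big(\mu\|\nabla(u-\tilde u)\|_{D_z}+h\|F\|_{D_z}\big)\|\nabla w\|_{D_z}.
\]
Lemma~\ref{lem:Ih} and the bounded overlap now yield $\delta\lesssim\mu\|\nabla(u-\tilde u)\|+h\|F\|$, which proves the claim.
\end{proof}

\subsection{The Main Estimate}
\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain. Let $\mu>0$, $\sigma\ge0$, and let $\beta\in L^\infty(\Omega)^d$ be solenoidal. Let $k\ge1$, $h\le h_0$ and $\gamma\ge\gamma_0$. Let $(u,p)$ be the weak solution of \eqref{eq:oseen} with $f\in L^2(\Omega)^d$, and let $(u_h,p_h)$ solve \eqref{eq:method}. If $u\in H^r(\Omega)^d$ with $r\ge1$, and $r_u=\min\{r,k+1\}$, then
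\begin{multline*}
\tn{u-u_h}+J_h(u_h,u_h)^{1/2}+\tau^{1/2}\|f-\LL_hu_h-\nabla p_h\|+\Phi_p^{1/2}\|p-p_h\|\\
\lesssim(\mu+\beta_\infty h+\sigma h^2)^{1/2}h^{r_u-1}\|u\|_{r_u}+
\begin{cases}0,&r\ge2,\\ \mu^{1/2}h\,\mathcal D(u),&1\le r<2.\end{cases}
\end{multline*}
The hidden constant is independent of $h$, $\mu$, $\sigma$, $\beta$, the data and the position of $\Gamma$ relative to the mesh.
\end{theorem}
\begin{proof}
Take $\tilde u$, $\tilde p$ and $u_I$ from Lemma~\ref{lem:interp}, applied with $r_u$, and set $s:=\PP r_I$. By \eqref{eq:commute},
\[
\tilde p+s=\tilde p-\PP\nabla\tilde p+\PP f-\PP\LL_hu_I=\PP f+\big(I_h\tilde p-\PP\LL_hu_I\big).
\]
Hence $U_I=(u_I,\tilde p+s)$ lies in $(0,\PP f)+\W$, and so $U_h-U_I\in\W$. By \eqref{eq:Pstab} and \eqref{eq:rI}, $\|s\|_{1,h}\lesssim\phi N+\delta$. Lemma~\ref{lem:cons} gives
\[
\Err\lesssim\phi^{1/2}N+J_h(u_I,u_I)^{1/2}+\mu^{-1/2}\delta ,
\]
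and Lemma~\ref{lem:interp} bounds the right-hand side as stated.
\end{proof}

The matrix of \eqref{eq:method} contains path integrals of $\LL_hv_h$. The first part of the next result shows that these can be avoided for smoother $\beta$, at the price of a larger pressure space. The second part describes the effect of approximating the path integrals.

\begin{corollary}\label{cor:variants}
\begin{itemize}
\item[(a)] Replace $\W$ in \eqref{eq:method} by $\V\times\mathcal X_h^{k+2}$. This is the Galerkin least-squares method on that pair with load $f-\nabla\PP f$, to whose pressure $\PP f$ is added. It is uniquely solvable and satisfies Proposition~\ref{prop:inv}. If $\beta\in W^{k,\infty}(\Omega)^d$ and $u\in H^{k+1}(\Omega)^d$, then
\[
\Err\lesssim\big(\phi^{1/2}+\phi^{-1/2}h\|\beta\|_{k,\infty}\big)h^k\|u\|_{k+1}.
\]
\item[(b)] Replace $\PP$ in \eqref{eq:W} and \eqref{eq:method} by any linear operator $\widetilde{\mathcal P}_h$ that satisfies \eqref{eq:Pstab}. For $r\ge2$, estimate \eqref{eq:new} then holds with the additional term
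\[
\phi^{-1/2}\inf_{q_h\in\Q}\|p-\widetilde{\mathcal P}_h\nabla p-q_h\|_{1,h}.
\]
\end{itemize}
\end{corollary}
\begin{proof}
As noted at the start of Section~\ref{sec:stability}, Theorem~\ref{thm:infsup} applies to both variants; in (a), the operator in \eqref{eq:W} is zero. Hence Lemma~\ref{lem:cons} applies too. We take $\tilde u=u^*$, $\tilde p=p$ and $u_I=\pi_hu^*$, so it only remains to choose $s$.

(a) The proof of Proposition~\ref{prop:inv} is unchanged, since $\Q\subset\mathcal X_h^{k+2}$. Let $w_z$ be the $L^2(D_z)$ projection of $\LL u$ onto $P_k^d$. By \eqref{eq:P}, $R_zw_z\in P_{k+1}$, and so $q_h:=I_hp-\sum_z\chi_zR_zw_z\in\mathcal X_h^{k+2}$. By \eqref{eq:commute},
\[
\PP f+q_h=p+s,\qquad s:=\sum_z\chi_zR_z(\LL u-w_z).
\]
The three terms $\sigma u$, $\beta\cdot\nabla u$ and $2\mu\nabla\cdot\eps(u)$ of $\LL u$ lie in $H^{k+1}$, $H^k$ and $H^{k-1}$, respectively. Apply \eqref{eq:Ploc}, and then the Bramble--Hilbert lemma on the star-shaped sets $D_z$ \cite[Lemma~4.3.8]{BS} to each term. This gives
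\[
\|s\|_{1,h}\lesssim\big(\sigma h^2+h\|\beta\|_{k,\infty}+\mu\big)h^k\|u\|_{k+1}.
\]

(b) For $q_h\in\Q$ we have $q_h+\widetilde{\mathcal P}_h(f-\LL_hu_I)=p+s$ with
$s:=\widetilde{\mathcal P}_hr_I-(p-\widetilde{\mathcal P}_h\nabla p-q_h)$. The first part of $s$ is bounded by \eqref{eq:Pstab} and \eqref{eq:rI}, and the second gives the additional term.
\end{proof}

\section{Conclusions}\label{sec:conclusions}
Recovering the fine scales of the pressure from the momentum equation makes a Nitsche cut finite element method for the Oseen problem exactly invariant under gradient forces. The resulting bound for velocity and pressure involves only the velocity, and it depends on the advection field only through $\|\beta\|_{0,\infty}$. It holds for all polynomial degrees on Lipschitz domains in two and three dimensions, and the condition number is bounded independently of the cut position. Taking $\beta=0$ and $\sigma=0$ gives the corresponding result for the Stokes problem.

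These properties have a cost. The stencil is wider than that of the CIP method, the discrete pressure is not piecewise polynomial, and the discrete velocity is not pointwise solenoidal. As in \cite{MSW}, all integrals are assumed to be exact, and here they include the path integrals \eqref{eq:P}. Corollary~\ref{cor:variants} shows how to confine these to the load vector and what is lost when they are approximated; the condition number bound is not claimed for those variants. We have not carried out numerical experiments. Efficient quadrature for \eqref{eq:P} and the extension to the transient Navier--Stokes equations remain to be studied.

\end{document}
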